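\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ol}[1]{\overline{#1}}
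\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\spe}{\mathrm{sp}}

\title{Integrality of $G$-rigid local systems and the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klevdal and Patrikis proved that a $G$-irreducible, $G$-cohomologically rigid local system on a smooth quasi-projective complex variety, with finite abelianization and quasi-unipotent local monodromy, is integral and has semisimple connected monodromy group. We give a simpler proof. It uses companions only for $\GL_n$, and it does not use Drinfeld's theorem on the pro-semisimple completion. The point is that the dimensions of three spaces of invariant tensors can force an irreducible local system to carry a Lie bracket, and companions share these dimensions.
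\end{abstract}

\maketitle

\section{Introduction}

A local system that occurs in the cohomology of a family of algebraic varieties can be defined over a ring of algebraic integers. Simpson conjectured in \cite{Sim92} that rigid local systems on a smooth projective complex variety occur in this way, and hence that they are integral. His questions make sense for any reductive structure group $G$, and also for open varieties.

For $G=\GL_n$, Katz \cite{Kat96} established geometric origin on open subsets of $\mathbb{P}^1$. Esnault and Groechenig \cite{EG18} then proved integrality in every dimension, assuming cohomological rigidity. Klevdal and Patrikis \cite{KP} extended this to arbitrary $G$ by means of Drinfeld's theorem \cite{Dri18} that the pro-semisimple completion of the fundamental group of a smooth variety over a finite field is independent of $\ell$. The purpose of this paper is to show that the general case needs no more arithmetic than the case of $\GL_n$. We first recall the terminology.

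\begin{defn}\label{basic}
Let $X$ be a connected smooth quasi-projective complex variety. Let $j\colon X\hookrightarrow\ol X$ be a smooth projective compactification whose boundary $D$ is a strict normal crossings divisor, and put $\Gamma=\pi_1^{\mathrm{top}}(X,x)$. For a connected reductive group $G$, we say that $\rho\colon\Gamma\to G(\CC)$
\begin{itemize}
\item is \emph{$G$-irreducible} if no proper parabolic subgroup contains $\rho(\Gamma)$;
\item is \emph{$G$-cohomologically rigid} if $H^1(\ol X,j_{!*}\fg^{\der})=0$, where $\Gamma$ acts on $\fg^{\der}=\mathrm{Lie}(G^{\der})$ through $\Ad\circ\rho$;
\item has \emph{quasi-unipotent local monodromy} if it sends a small loop around each component of $D$ to an element with a unipotent power.
\end{itemize}
\end{defn}

Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 1.2]{KP}}]\label{main}
Let $G$ be a split connected reductive group over $\ZZ$, with maximal abelian quotient $A$. Suppose that $\rho\colon\Gamma\to G(\CC)$ is $G$-irreducible and $G$-cohomologically rigid, has quasi-unipotent local monodromy, and has finite image in $A(\CC)$. Then the Zariski closure $H$ of $\rho(\Gamma)$ has semisimple identity component, and some $G(\CC)$-conjugate of $\rho$ takes values in $G(\cO_L)$ for a number field $L$.
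\end{thm}

\begin{rmk}
The deep results we quote are those already used in \cite{EG18}: purity and companions for $\GL_n$ \cite{Laf02,Del12,Dri12}, the theory of weights \cite{Del80}, and local compatibility on curves \cite{Del73}. Besides \cite{Dri18}, three parts of \cite{KP} are no longer needed: the moduli stacks of $G$-local systems, the descent to a finite field with control of the monodromy group, and the arithmetic proof that $H^0$ is semisimple. In exchange, we do not construct $G$-valued companions. Irreducibility of $\rho$ will be used only to know that $H$ is reductive.
\end{rmk}

\subsection{Overview of the proof}

We keep the counting argument of \cite{EG18}. There one takes a finite set of rigid local systems, all integral at an auxiliary prime $\ell$. One specializes them to characteristic $p$ and forms their $\ell'$-adic companions. These are integral at $\ell'$, distinct, and again in the set, so they exhaust it. The obstacle for general $G$ is that a $G$-local system need not be rigid in any linear representation, while a $\GL_n$-companion comes with no visible $G$-structure.

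We apply the count to the irreducible summands $V$ of $\fh=\mathrm{Lie}(H)$. Each $V$ is a semisimple Lie algebra, and therefore
\begin{equation}\label{three}
(\Sym^2V^\vee)^\Gamma\neq0,\qquad (\wedge^3V^\vee)^\Gamma\neq0,\qquad (\wedge^4V^\vee)^\Gamma=0.
\end{equation}
Conversely, suppose that an irreducible $V$ satisfies \eqref{three}. The first two conditions provide a bracket on $V$. The failure of the Jacobi identity is an invariant alternating $4$-form, so the third condition makes $V$ a Lie algebra, which is necessarily semisimple. Then $V$ is the Lie algebra of its own automorphism group, and the vanishing of $H^1(\ol X,j_{!*}V)$ says that $V$ is rigid as a local system of Lie algebras. Thus \eqref{three} and this vanishing cut out finite sets of ordinary local systems. The conditions involve only dimensions of cohomology groups that can be read off from $L$-functions, so they pass to companions.

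In \S\ref{sec:local} we reduce integrality to boundedness at each finite place. In \S\ref{sec:rigid}, which is pure group theory, we prove that $H^0$ is semisimple and construct the finite sets. We descend their members to a finite field in \S\ref{sec:descent}, and carry out the count in \S\ref{sec:comp}.

The count and the weight argument of Lemma \ref{weights} are due to Esnault and Groechenig. Proposition \ref{descent} is a form of \cite[Theorem 4]{Sim92} and \cite[Proposition 3.1]{EG18}, and Proposition \ref{local} is a form of \cite[Proposition 3.1]{KP}. That the obstruction to the Jacobi identity is an invariant $4$-form is classical; see Kostant \cite{Kos56,Kos99} and Moroianu--Semmelmann \cite[\S2]{MS13}. Detecting a monodromy group by counting tensor invariants is familiar from Larsen's alternative \cite{Kat04}. To our knowledge, the use of \eqref{three} to carry rigidity across the companion correspondence is new.

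\section{Notation}\label{sec:not}

The letter $E$ denotes an algebraically closed field with a given embedding of $\Qb$. Representations are finite-dimensional, and reductive groups other than $G$ may be disconnected. A representation of $\Gamma$ over $\Qb_\ell$ is \emph{bounded} if its matrix entries are bounded. An \emph{$\ell$-adic representation} of a profinite group is a continuous representation over $\Qb_\ell$ that is defined over a finite extension of $\QQ_\ell$. For a finite set $\Sigma$ of finite places of a number field $K$, we write $\cO_{K,\Sigma}$ for the ring of $\Sigma$-integers.

We may assume that $d=\dim X\geq1$. Fix a general complete intersection curve $\ol C\subset\ol X$, and put $C=\ol C\cap X$. By the theorems of Bertini and Lefschetz \cite[II.5.1]{GM88}, the curve $\ol C$ is smooth and connected, it meets every component of $D$, it meets $D$ transversally at smooth points, and $\pi_1^{\mathrm{top}}(C)\to\Gamma$ is onto. We take $x\in C$. Let $y_1,\dots,y_N$ be the points of $\ol C\cap D$, and let $T_i\in\Gamma$ be the class of a small loop in $C$ around $y_i$. Any small loop around a component of $D$ is conjugate to some $T_i^{\pm1}$.

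For a representation $V$ of $\Gamma$ in characteristic zero, put
\[
H^1_!(V)=\ker\Big(H^1(\Gamma,V)\to\bigoplus_{i=1}^N H^1(\langle T_i\rangle,V)\Big).
\]
It consists of the classes of cocycles $c$ with $c(T_i)\in(T_i-1)V$ for all $i$. It is additive in $V$ and commutes with extension of scalars, because $\Gamma$ is finitely generated. If $a$ is the inclusion of $X$ in $U=\ol X\setminus D^{\mathrm{sing}}$, then Deligne's formula for $j_{!*}$ and the Leray spectral sequence for $a$ give
\[
H^1(\ol X,j_{!*}V)=H^1(U,a_*V)=H^1_!(V);
\]
see \cite[Proposition 2.3, Remark 2.4]{EG18}. So cohomological rigidity means that $H^1_!(\fg^{\der})=0$.

\section{From boundedness to integrality}\label{sec:local}

The following standard criterion will be used only at the end of \S\ref{sec:comp}.

\begin{prop}\label{local}
Let $K$ be a number field, and let $\Lambda\subset G(K)$ be a finitely generated subgroup that is relatively compact in $G(K_v)$ for every finite place $v$. Then $g\Lambda g^{-1}\subset G(\cO_L)$ for some finite extension $L/K$ and some $g\in G(L)$.
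\end{prop}

\begin{proof}
Choose $\Sigma$ with $\Lambda\subset G(\cO_{K,\Sigma})$, and let $v\in\Sigma$. We claim that there are a finite extension $F_v/K_v$ and $g_v\in G(F_v)$ with $g_v\Lambda g_v^{-1}\subset G(\cO_{F_v})$. This is a well-known consequence of Bruhat--Tits theory \cite{Tit79} (compare \cite[Lemma 2.4]{Lar95}), and the argument is short. The group $\Lambda$ fixes a point of the building of $G^{\mathrm{ad}}$ over $K_v$, hence the barycenter of a facet. This is a rational point of an apartment. Over a sufficiently ramified $F_v$, it becomes a $G(F_v)$-translate of the standard hyperspecial vertex. The stabilizer of that vertex is $Z_G(F_v)G(\cO_{F_v})$, whose quotient by $G(\cO_{F_v})$ is discrete and torsion-free. Its compact subgroups therefore lie in $G(\cO_{F_v})$, which proves the claim.

The group $G(\ol K_v)$ is generated by its center and the root subgroups $u_\alpha\colon\mathbb{G}_a\to G$. After enlarging $F_v$, we may thus take $g_v$ to be a product of elements $u_\alpha(t)$ with $t\in F_v$. By Krasner's lemma there is a finite Galois extension $L/K$ such that $F_v$ embeds in $L_w$ over $K_v$ whenever $w\mid v\in\Sigma$. Let $\Sigma'$ be the set of these $w$, and let $R=\prod_{w\in\Sigma'}L_w$. We obtain an element
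\[
u_{\alpha_1}(t_1)\cdots u_{\alpha_m}(t_m)\in G(R),\qquad t_1,\dots,t_m\in R,
\]
that conjugates $\Lambda$ into $\prod_{w\in\Sigma'}G(\cO_{L_w})$. This is an open condition on $(t_1,\dots,t_m)$, since it can be tested on finitely many generators. By the Chinese remainder theorem $\cO_{L,\Sigma'}$ is dense in $R$, so we may take all $t_i$ in $\cO_{L,\Sigma'}$. The resulting $g\in G(\cO_{L,\Sigma'})$ makes $\Lambda$ integral at $\Sigma'$ and preserves integrality elsewhere.
\end{proof}

\section{Rigid representations}\label{sec:rigid}

\subsection{Finiteness and semisimplicity}

The first lemma is Weil's rigidity argument \cite{Wei64}, combined with a device of Richardson \cite{Ric67}.

\begin{lem}\label{weil}
Let $M$ be a reductive group over $\Qb$ with Lie algebra $\fm$, and let $h\geq1$. Consider the homomorphisms $r\colon\Gamma\to M(E)$ such that every $r(T_i)^h$ is unipotent and $H^1_!(\fm_E)=0$. They form finitely many $M(E)$-conjugacy classes, and each class contains a homomorphism into $M(\Qb)$.
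\end{lem}

\begin{proof}
Choose an embedding $M\subset\GL(W)$ and an $M$-equivariant projection $\mathfrak{gl}(W)\to\fm$. The elements of $\GL(W)$ with unipotent $h$-th power form finitely many conjugacy classes, all defined over $\Qb$. So it suffices to treat those $r$ with $r(T_i)\in\mathcal K_i$ for fixed such classes $\mathcal K_i$. These conditions define a locally closed subscheme $Y\subset\Hom(\Gamma,M)$, of finite type over $\Qb$.

Let $r\in Y(E)$ satisfy $H^1_!(\fm_E)=0$. A tangent vector to $Y_E$ at $r$ is a cocycle $c\colon\Gamma\to\fm_E$ with $c(T_i)\in(\Ad\,r(T_i)-1)\mathfrak{gl}(W)_E$ for all $i$. Applying the projection gives $c(T_i)\in(\Ad\,r(T_i)-1)\fm_E$. Hence $c$ is a coboundary, that is, tangent to the orbit of $r$. The orbit is thus a smooth locally closed subscheme with the same tangent spaces as $Y_E$, and so it is open in $Y_E$. A noetherian space has only finitely many pairwise disjoint nonempty open subsets. Moreover, every nonempty open subset of $Y_E$ meets $Y(\Qb)$.
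\end{proof}

\begin{prop}\label{ss}
Let $H$ be a reductive group over $E$, and let $\rho\colon\Gamma\to H(E)$ have Zariski-dense image and quasi-unipotent local monodromy. If $H^1_!(\fh)=0$, then $H^0$ is semisimple.
\end{prop}

\begin{proof}
Suppose that the torus $Q=H^0/[H^0,H^0]$ is nontrivial. Its Lie algebra $\fq$ is a direct summand of the $\Gamma$-module $\fh$, so $H^1_!(\fq)=0$. Put $\Gamma_0=\rho^{-1}(H^0)$, a normal subgroup of finite index. Its image in $Q(E)=X_*(Q)\otimes E^\times$ is finitely generated and Zariski-dense, so it contains an element of infinite order. We can therefore choose a homomorphism $\nu\colon E^\times\to\QQ$ for which the composite
\[
c\colon\Gamma_0\longrightarrow X_*(Q)\otimes E^\times\xrightarrow{\,1\otimes\nu\,}X_*(Q)\otimes\QQ\subset\fq
\]
is nonzero. It is equivariant for conjugation by $\Gamma$, so it defines a nonzero class in
\[
\Hom(\Gamma_0,\fq)^{\Gamma}=H^1(\Gamma_0,\fq)^{\Gamma/\Gamma_0}=H^1(\Gamma,\fq).
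\]
Choose $h$ with every $\rho(T_i^h)$ unipotent. Then $T_i^h$ lies in $\Gamma_0$ and maps to $1$ in $Q$, so the class vanishes on $\langle T_i^h\rangle$. In characteristic zero, restriction to a subgroup of finite index is injective, so the class vanishes on $\langle T_i\rangle$. This contradicts $H^1_!(\fq)=0$.
\end{proof}

\subsection{Recognizing a Lie algebra}

\begin{defn}
A representation $V$ of $\Gamma$ over $E$ is of \emph{adjoint type} if it is irreducible and satisfies \eqref{three}. For $n,h\geq1$, let $\cS_{n,h}(E)$ be the set of isomorphism classes of $n$-dimensional $V$ of adjoint type such that every $T_i^h$ acts unipotently and $H^1_!(V)=0$.
\end{defn}

\begin{lem}\label{jacobi}
\leavevmode
\begin{enumerate}
\item Let $\Gamma\to H(E)$ have Zariski-dense image, with $H^0$ semisimple. Then every irreducible $\Gamma$-submodule of $\fh$ is of adjoint type.
\item Every representation of adjoint type admits a $\Gamma$-invariant bracket that makes it a semisimple Lie algebra.
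\end{enumerate}
\end{lem}

\begin{proof}
(1) By density, such a submodule $V$ is $H$-stable. It is therefore a nonzero ideal of $\fh$, and so a semisimple Lie algebra. Its Killing form $\kappa$ and the form $\kappa([u,v],w)$ give the first two conditions in \eqref{three}. Again by density, a $\Gamma$-invariant form on $V$ is invariant under $\mathrm{ad}(V)$. By the Hopf--Koszul theorem \cite{Ksz50}, the $\mathrm{ad}$-invariant alternating forms on a semisimple Lie algebra form an exterior algebra on generators of odd degree. No generator has degree $1$, since $V=[V,V]$. Hence there is no nonzero element of degree $4$.

(2) Let $b$ and $\omega$ be nonzero invariant forms on $V$, with $b$ symmetric bilinear and $\omega$ alternating trilinear. As $V$ is irreducible, $b$ is nondegenerate. The formula $b([u,v],w)=\omega(u,v,w)$ thus defines a nonzero, invariant, alternating bracket. Put
\[
J(u,v,w,z)=b\big([[u,v],w]+[[v,w],u]+[[w,u],v],\,z\big).
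\]
This is alternating in $u,v,w$. Since $\omega$ is invariant under cyclic permutations,
\[
J(u,v,w,z)=b([u,v],[w,z])+b([v,w],[u,z])+b([w,u],[v,z]),
\]
and this expression changes sign when $w$ and $z$ are exchanged. So $J\in(\wedge^4V^\vee)^\Gamma=0$, which is the Jacobi identity. The subspace $[V,V]$ is nonzero and $\Gamma$-stable, so it equals $V$. The radical of $V$ is then a proper $\Gamma$-stable subspace, and hence zero.
\end{proof}

\begin{prop}\label{finite}
The set $\cS_{n,h}(\Qb)$ is finite, and extension of scalars $\cS_{n,h}(\Qb)\to\cS_{n,h}(E)$ is bijective.
\end{prop}

\begin{proof}
Extension of scalars between algebraically closed fields preserves and reflects both isomorphism and the conditions defining $\cS_{n,h}$. So it suffices to show that $\cS_{n,h}(E)$ is finite and that its members are defined over $\Qb$.

Let $V\in\cS_{n,h}(E)$, with a bracket as in Lemma \ref{jacobi}(2). As a Lie algebra, $V\cong\fs_E$ for one of the finitely many semisimple Lie algebras $\fs$ of dimension $n$ over $\Qb$. Thus $\Gamma$ acts through a homomorphism to $M(E)$, where $M=\Aut(\fs)$ is reductive. The map $\mathrm{ad}\colon\fs\to\fm$ is an $M$-equivariant isomorphism, so $H^1_!(\fm_E)=H^1_!(V)=0$. Now apply Lemma \ref{weil}.
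\end{proof}

\section{Descent to a finite field}\label{sec:descent}

Fix $n$, $h$ and a prime $\ell'$, and write $\cS=\cS_{n,h}$. Our aim is to show that every member of $\cS(\Qb_{\ell'})$ is bounded.

\subsection{Specialization}

The finitely many members of $\cS(\Qb)$ are defined over a common ring $\cO_{K,\Sigma}$. By Proposition \ref{finite}, there are then a prime $\ell$ and a finite extension $F/\QQ_\ell$ such that every member of $\cS(\Qb_\ell)$ is given by a homomorphism $\Gamma\to\GL_n(\cO_F)$. Only finitely many primes divide the order of the profinite group $\GL_n(\cO_F)$.

Spread out $(\ol X,D,\ol C,x,y_i)$ over the spectrum $S$ of a finitely generated subring of $\CC$ that is smooth over $\ZZ$. We arrange that $\ol X_S$ and $\ol C_S$ are smooth and projective with geometrically connected fibers, that $D_S$ is a relative strict normal crossings divisor, and that $\ol C_S\cap D_S$ is the disjoint union of the sections $y_i$. Choose a point $s\in S(k)$, where $k$ is a finite field of characteristic $p\neq\ell,\ell'$ and $p$ does not divide the order of $\GL_n(\cO_F)$. Let $\bar s$ be a geometric point over $s$, and let $\Pi$ be the tame fundamental group of $X_{\bar s}$, based at $x$.

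Grothendieck's theory provides a specialization homomorphism $\spe\colon\Gamma\to\Pi$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item The image of $\spe$ is dense. Every homomorphism from $\Gamma$ to a profinite group of order prime to $p$ extends continuously to $\Pi$.
\item The map $\spe$ is compatible with specialization for $C$. The element $\spe(T_i)$ topologically generates the image $I_i\subset\Pi$ of an inertia group of $C_{\bar s}$ at $y_i$.
\item For an $\ell$-adic or $\ell'$-adic representation $V$ of $\Pi$, pullback along $\spe$ is an isomorphism from $H^1(X_{\bar s},V)=H^1(\Pi,V)$ to $H^1(\Gamma,V)$.
\end{enumerate}
For (S1) and (S2), see \cite[XIII, 2.9--2.12]{SGA1}, \cite[Corollary A.12]{LO10} and \cite[XIV, 1.1.10]{SGA7}. Property (S3) is local acyclicity of tame sheaves along a relative normal crossings divisor (\cite[XIII, 2.1.11]{SGA7}, \cite[Th.\ finitude, Appendice]{SGA4h}), together with the comparison of \'etale and Betti cohomology.

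We regard any $V$ as in (S3) as a representation of $\Gamma$ through $\spe$. It is bounded, since $\Pi$ is compact. By (S1), the groups $\Gamma$ and $\Pi$ have the same invariant subspaces and invariant tensors. By (S2), the element $T_i^h$ acts unipotently if and only if $g^h$ does for all $g\in I_i$. By (S2) and (S3),
\begin{equation}\label{dictionary}
H^1_!(V)=\ker\Big(H^1(\Pi,V)\to\bigoplus_{i=1}^NH^1(I_i,V)\Big).
\end{equation}
So whether $V$ belongs to $\cS$ can be decided in terms of $\Pi$ and the conjugacy classes of the subgroups $I_i$.

\subsection{Descent}

\begin{prop}\label{descent}
After a finite extension of $k$, every member of $\cS(\Qb_\ell)$ comes from an irreducible tame lisse $\Qb_\ell$-sheaf on $X_s$ whose determinant has order at most $2$.
\end{prop}

\begin{proof}
By (S1) and the choice of $p$, each member of $\cS(\Qb_\ell)$ extends uniquely to a continuous $r\colon\Pi\to\GL_n(\cO_F)$. The rational point $x$ identifies the tame fundamental group of $X_s$ with $\Pi\rtimes\widehat\ZZ$, where $\widehat\ZZ$ is generated by the Frobenius element $\phi$. Since $y_i$ is rational, $\phi I_i\phi^{-1}$ is conjugate to $I_i$ in $\Pi$. By the preceding paragraph, replacing $r$ by $g\mapsto r(\phi g\phi^{-1})$ therefore permutes the finite set $\cS(\Qb_\ell)$. Extend $k$ so that this permutation is trivial.

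For each $r$ there is now a matrix $B$ with $r(\phi g\phi^{-1})=Br(g)B^{-1}$ for all $g\in\Pi$. Scale it so that $\det B=1$, and enlarge $F$ to contain its entries. By Burnside's theorem, the $\cO_F$-span of $r(\Pi)$ is a lattice in $M_n(F)$. Conjugation by $B$ preserves this lattice, so the ratios of the eigenvalues of $B$ are units. As $\det B=1$, the eigenvalues themselves are units. Hence $m\mapsto B^m$ extends continuously to $\widehat\ZZ$, and $g\phi^m\mapsto r(g)B^m$ is an $\ell$-adic representation of $\Pi\rtimes\widehat\ZZ$. It is irreducible because $r$ is. Its determinant takes values in $\{\pm1\}$, because $r$ preserves a nondegenerate bilinear form.
\end{proof}

\section{Companions}\label{sec:comp}

\subsection{What companions preserve}

Fix a field isomorphism $\sigma\colon\Qb_\ell\to\Qb_{\ell'}$, and let $q=\#k$. A lisse $\Qb_\ell$-sheaf $\cF$ and a lisse $\Qb_{\ell'}$-sheaf $\cF'$ on $X_s$ are \emph{compatible} if $\sigma$ matches their characteristic polynomials of Frobenius at every closed point. An algebraic number has \emph{weight $w$} if all its complex conjugates have absolute value $q^{w/2}$; this notion is preserved by $\sigma$. Compatibility, tameness and purity of weight $0$ are all stable under duals, tensor products, and symmetric and exterior powers. We quote the following results.

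\begin{thm}[L.\ Lafforgue, Deligne, Drinfeld]\label{companions}
Let $\cV$ be an irreducible lisse $\Qb_\ell$-sheaf on $X_s$ with determinant of finite order.
\begin{enumerate}
\item The sheaf $\cV$ is pure of weight $0$, its Frobenius polynomials have coefficients in a number field, and there is a semisimple lisse $\Qb_{\ell'}$-sheaf $\cV'$ compatible with $\cV$.
\item Let $Z\to X_s$ be a morphism from a smooth curve, and let $g$ belong to an inertia group at a point at infinity of $Z$. Then $\sigma$ matches the characteristic polynomials of $g$ on $\cV$ and $\cV'$.
\end{enumerate}
\end{thm}

Part (1) is \cite[VII.6, VII.7]{Laf02}, \cite{Del12} and \cite[Theorem 1.1]{Dri12}. Part (2) is \cite[Th\'eor\`eme 9.8]{Del73}.

\begin{lem}\label{weights}
Let $\cF$ and $\cF'$ be compatible tame lisse sheaves on $X_s$, pure of weight $0$. Let $W$ and $W'$ be the associated representations of $\Gamma$. Then
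\[
\dim W^\Gamma=\dim (W')^\Gamma\qquad\text{and}\qquad\dim H^1_!(W)=\dim H^1_!(W').
\]
\end{lem}

\begin{proof}
By the trace formula and Poincar\'e duality,
\[
L(X_s,\cF^\vee,t)=\prod_m\prod_\alpha\big(1-q^d\alpha^{-1}t\big)^{(-1)^{m+1}},
\]
where $\alpha$ runs over the eigenvalues of geometric Frobenius on $H^m(X_{\bar s},\cF)$. These have weights $\geq m$ by \cite[3.3.5]{Del80}, and weight exactly $0$ when $m=0$. So only $H^0$ contributes in weight $0$, and only $H^1$ in weight $1$. The $L$-function therefore determines the dimensions of $H^0(X_{\bar s},\cF)=W^\Gamma$ and of the weight $1$ part of $H^1(X_{\bar s},\cF)$. The same holds for $\cF'$, and $\sigma$ matches the two $L$-functions. It remains to identify this weight $1$ part with $H^1_!(W)$.

On the curve $C_{\bar s}$ there is a Frobenius-equivariant exact sequence
\[
H^1_c(C_{\bar s},\cF)\longrightarrow H^1(C_{\bar s},\cF)\xrightarrow{\ \mathrm{res}\ }\bigoplus_{i=1}^N W_{I_i}(-1),
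\]
in which $\mathrm{res}$ is restriction to the inertia groups. The first term has weights $\leq1$ and the second has weights $\geq1$, by \cite[3.3.4, 3.3.5]{Del80}. The third has weights $\geq2$, since the dual $(W^\vee)^{I_i}$ of $W_{I_i}$ has weights $\leq0$ by \cite[1.8.1]{Del80}. So $\ker(\mathrm{res})$ is exactly the weight $1$ part of $H^1(C_{\bar s},\cF)$.

By (S1), (S2) and the choice of $C$, the fundamental group of $C_{\bar s}$ maps onto $\Pi$. Hence $H^1(X_{\bar s},\cF)\to H^1(C_{\bar s},\cF)$ is injective, and the weight $1$ part of its source is the preimage of $\ker(\mathrm{res})$. By \eqref{dictionary}, that preimage is $H^1_!(W)$. The same argument applies to $\cF'$.
\end{proof}

\begin{prop}\label{bounded}
For all $n$, $h$ and $\ell'$, every member of $\cS_{n,h}(\Qb_{\ell'})$ is bounded.
\end{prop}

\begin{proof}
Let $V_1,\dots,V_m$ be the members of $\cS(\Qb_\ell)$. Let $\cV_1,\dots,\cV_m$ be their descents from Proposition \ref{descent}, and let $\cV'_1,\dots,\cV'_m$ be the companions given by Theorem \ref{companions}. The companions have rank $n$ and are pure of weight $0$.

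We first check that $\cV'_a$ is tame. By \cite[Proposition 4.2]{KS10}, a lisse sheaf on $X_s$ is tame if and only if its pullback to every smooth curve is tame. On such a curve, wild inertia acts trivially on $\cV_a$, hence unipotently on $\cV_a'$ by Theorem \ref{companions}(2). It also acts through a finite group, since $\ell'\neq p$. So it acts trivially.

Thus $\cV'_a$ gives a representation $V'_a$ of $\Pi$, and so a bounded representation of $\Gamma$. It is semisimple, because $\cV_a'$ is semisimple and $\Pi$ is normal in the tame fundamental group of $X_s$. Theorem \ref{companions}(2), applied to $C_s$, shows that every $T_i^h$ acts unipotently on $V_a'$. We now apply Lemma \ref{weights} three times.
\begin{itemize}
\item For $\cV_a^\vee\otimes\cV_b$ it gives $\dim\Hom_\Gamma(V'_a,V'_b)=\delta_{ab}$. So the $V'_a$ are irreducible and pairwise non-isomorphic.
\item For $\Sym^2\cV_a^\vee$, $\wedge^3\cV_a^\vee$ and $\wedge^4\cV_a^\vee$ it shows that $V_a'$ satisfies \eqref{three}.
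\item For $\cV_a$ it gives $H^1_!(V'_a)=0$.
\end{itemize}
Hence $V'_1,\dots,V'_m$ are $m$ distinct bounded members of $\cS(\Qb_{\ell'})$. By Proposition \ref{finite}, this set has exactly $m$ members.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h$ such that every $\rho(T_i)^h$ is unipotent. The image of $\Gamma$ in $A(\CC)$ is finite, so it lies in $A(\Qb)$. Its preimage $M\subset G_{\Qb}$ is reductive, with Lie algebra $\fg^{\der}$. By Lemma \ref{weil} we may conjugate $\rho$ into $M(\Qb)$, and hence into $G(K)$ for a number field $K$. We now regard $H$ as a subgroup of $M$ over $\Qb$.

The group $H$ is reductive, since otherwise it would normalize a nontrivial connected unipotent subgroup and so lie in a proper parabolic subgroup \cite{BT71}. Therefore $\fh$ is a direct summand of the $\Gamma$-module $\fg^{\der}$, and $H^1_!(\fh)=0$. By Proposition \ref{ss}, $H^0$ is semisimple. This is the first assertion.

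By Lemma \ref{jacobi}(1), the $\Gamma$-module $\fh$ is a direct sum of members of the sets $\cS_{n,h}(\Qb)$, for various $n$. Let $v$ be a finite place of $K$, and choose an embedding $\Qb\to\Qb_{\ell'}$ inducing it. By Proposition \ref{bounded}, the representation $\fh\otimes\Qb_{\ell'}$ is bounded. Since $H^0$ is semisimple, $\Ad\colon H\to\GL(\fh)$ has finite kernel, and so is a finite morphism. Every regular function on $H$ is thus integral over the coordinate ring of $\GL(\fh)$, and is consequently $v$-adically bounded on $\rho(\Gamma)$. So $\rho(\Gamma)$ is relatively compact in $G(K_v)$ for every $v$, and Proposition \ref{local} gives the second assertion.
\end{proof}

\end{document}
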